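\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}

\let\pa\partial
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}


\begin{document}
\title[Chemotaxis-consumption dynamics with tensor-valued sensitivities]{Mass conservation and eventual smoothness for chemotaxis-consumption dynamics with tensor-valued sensitivities in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bacteria that consume a signal and respond to its gradient through an arbitrary bounded matrix. For large data, the global generalized solutions of this model were known to conserve mass, to become smooth and to converge to equilibrium only in the plane or under radial symmetry. We prove these three properties in every dimension $d\geq3$, and also for the three-dimensional model coupled to the Stokes equations. No entropy is available in this setting. The main step is an a priori bound for the density in $L^p$, for some $p>1$, which we obtain from a damped comparison problem and a De Giorgi iteration.
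\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Aerobic bacteria swim towards the oxygen they consume, and their weight sets the surrounding water in motion, see \cite{Tu}. Most of the mathematical theory assumes that the resulting drift is parallel to the oxygen gradient. Near surfaces, however, swimming cells have a rotational bias, and the chemotactic sensitivity becomes a matrix \cite{XO}. This destroys the entropy identity on which the large data theory rests. For a general matrix the only Lebesgue bound known for the density in three dimensions has been its total mass. It was therefore conceivable that part of the population, or all of it, concentrates on a null set and disappears from the solution.

For scalar sensitivities the theory is by now rather complete. Starting from the entropy of Duan, Lorz and Markowich \cite{DLM}, global weak solutions in three dimensions were constructed in \cite{TW,W12}, and Tao and Winkler \cite{TW} showed that in the absence of a fluid they eventually become smooth. Very recently Shi, Wang and Yang obtained global classical solutions for large data, for the chemotaxis-Stokes system in $\R^3$ \cite{SWY1} and for the fluid-free system in bounded domains of any dimension \cite{SWY2}. Their proofs use a localized form of the same entropy.

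For matrix-valued sensitivities, global bounded solutions exist for small data \cite{CL,LSWX,Z}, for sensitivities that decay at large densities \cite{Z}, and in three dimensions under enhanced nonlinear diffusion \cite{W22}. Without such restrictions, Winkler \cite{W15} constructed global generalized solutions in every dimension, whose mass is only known not to exceed the initial mass. In the plane, mass conservation, eventual smoothness and stabilization were established in \cite{W18,W21,He}, also in the presence of a fluid, and W.~Tao \cite{Ta2} treated radial solutions with a scalar bounded sensitivity. Lankeit and Winkler \cite[discussion after Theorem 2.7]{LW} state the regularity of these solutions as a widely open problem, and point out that in higher dimensions even the conservation of mass is unknown.

Here we prove mass conservation, eventual smoothness and stabilization in all dimensions $d\geq3$, with no smallness, symmetry or convexity assumption. The result also holds for the chemotaxis-Stokes system with $d=3$, and so answers in three dimensions the question that was settled for planar domains in \cite{W21}.

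One step of our proof parallels an argument of Hittmeir, Klein, Li and Titi \cite{HKLT} for moist atmospheric flows, which builds on Coti Zelati et al.\,\cite{CZH}. Their temperature equation contains a compression term that the usual change of unknown fails to remove. They bound the temperature directly by a De Giorgi iteration, in which the exchange terms are discarded because of their sign and the wind enters only through an integral norm. The matrix-valued taxis term is an obstacle of the same kind, see Remark \ref{rem.ent}, but its coefficient is too rough for the iteration to be applied to the density at the outset. We apply a local De Giorgi iteration first to the signal, over many scales, to show that a heavy cluster of cells exhausts the signal around it. Where the signal is small, the taxis can be controlled by a weight of the type introduced by Y.~Tao \cite{Ta1}. Elsewhere we use a new bound on the consumption rate. A damped comparison problem combines the two regions, and a last application of the iteration bounds the density itself at large times. The distinction between exhausted and non-exhausted regions also plays a role in \cite{SWY1}.

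The rest of this section describes the model. Section \ref{sec.main} contains the boundary conditions, the notion of solution and the main theorem, which is proved in Section \ref{sec.proof}.

\subsection{Governing equations}

Let $n$ be the cell density, $c$ the signal concentration, $u$ the fluid velocity and $P$ the pressure. The model reads
\begin{align}
\pa_tn+u\cdot\nabla n&=\Delta n-\nabla\cdot\big(nS(x,n,c)\nabla c\big),\label{eq.n}\\
\pa_tc+u\cdot\nabla c&=D\Delta c-nf(c),\label{eq.c}\\
\pa_tu+\nabla P&=\Delta u+n\nabla\Phi,\qquad\nabla\cdot u=0,\label{eq.u}
\end{align}
where $D>0$ is a constant and $\Phi$ is the gravitational potential. We treat two cases together:
\begin{itemize}
\item[(I)] $d\geq3$ is arbitrary, $u\equiv0$, and \eqref{eq.u} is omitted;
\item[(II)] $d=3$, and $u$ solves \eqref{eq.u}.
\end{itemize}

\begin{rem}\label{rem.ent}
If $S=\chi I$ with a constant $\chi>0$, the flux in \eqref{eq.n} equals $e^{\chi c}\nabla(ne^{-\chi c})$. If also $f(c)=c$, the two coupling terms cancel in the evolution of $\int(n\ln n+\frac\chi2|\nabla c|^2/c)\,dx$. Neither property survives for a general matrix $S$. Our a priori estimates use nothing about $S$ except a bound on its norm.
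\end{rem}

\subsection{Assumptions on the sensitivity and the consumption term}

Let $\Om\subset\R^d$ be a bounded domain with smooth boundary. We assume that $\Phi\in C^2(\overline\Om)$ and
\begin{equation}\label{ass.S}
S\in C^2(\overline\Om\times[0,\infty)^2;\R^{d\times d}),\qquad |S(x,n,c)|\leq S_0(c),
\end{equation}
where $|S|$ is the operator norm and $S_0:[0,\infty)\to[0,\infty)$ is nondecreasing. This allows rotations by any angle, as well as repulsive and sign-changing scalar sensitivities. For the consumption rate we assume
\begin{equation}\label{ass.f}
f\in C^1([0,\infty)),\qquad f(0)=0,\qquad f>0\quad\text{on }(0,\infty).
\end{equation}
The standard examples are $f(c)=c$ and $f(c)=c/(1+c)$.

\section{Formulation of the problem and main result}\label{sec.main}

With $\nu$ denoting the outer normal, the boundary conditions are
\begin{equation}\label{bc}
\big(\nabla n-nS(x,n,c)\nabla c\big)\cdot\nu=0,\qquad\pa_\nu c=0,\qquad u=0\qquad\text{on }\pa\Om.
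\end{equation}
Let $\mathcal P$ be the Helmholtz projection and $\A=-\mathcal P\Delta$ the Stokes operator in $L^2$. The initial data satisfy
\begin{equation}\label{data}
0\leq n_0\in L^1(\Om),\quad M:=\int_\Om n_0\,dx>0,\qquad0\leq c_0\in W^{1,\infty}(\Om),\qquad u_0\in D(\A).
\end{equation}
All statements on $u$ are void in case (I).

We use the solution concept of \cite{W15,W18}. Write $l=\ln(1+n)$. A triple $(n,c,u)$ with $n,c\geq0$, $\nabla\cdot u=0$ and
\begin{gather*}
n\in L^\infty(0,\infty;L^1(\Om)),\qquad c\in L^\infty(\Om\times(0,\infty)),\qquad l,c\in L^2_{\rm loc}([0,\infty);H^1(\Om)),\\
u\in L^2_{\rm loc}([0,\infty);L^2(\Om))\cap L^1_{\rm loc}([0,\infty);W^{1,1}_0(\Om))
\end{gather*}
is a \emph{global generalized solution} if the following three conditions hold. The initial boundary value problems for \eqref{eq.c} and \eqref{eq.u} are satisfied in the usual weak sense. For a.e.\ $t>0$ one has $\int_\Om n(t)\,dx\leq M$. Finally, for every nonnegative $\psi\in C_c^\infty(\overline\Om\times[0,\infty))$,
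\begin{multline}\label{super}
-\int_0^\infty\!\!\int_\Om l\,(\pa_t\psi+u\cdot\nabla\psi)-\int_\Om\ln(1+n_0)\psi(\cdot,0)\\
\geq\int_0^\infty\!\!\int_\Om\Big(\nabla l-\frac n{1+n}S(x,n,c)\nabla c\Big)\cdot(\psi\nabla l-\nabla\psi).
\end{multline}

Our main result reads as follows.

\begin{thm}\label{thm}
In either of the cases {\rm(I)} and {\rm(II)}, assume \eqref{ass.S}, \eqref{ass.f} and \eqref{data}. Then system \eqref{eq.n}--\eqref{eq.u}, subject to \eqref{bc}, has a global generalized solution with the following properties.
\begin{itemize}
\item[(i)] $\int_\Om n(t)\,dx=M$ for a.e.\ $t>0$, and for some $p>1$
\begin{equation}\label{main.est}
\sup_{t\geq0}\int_t^{t+1}\!\!\int_\Om\big(n^p+|\nabla c|^{2p}+|\nabla^2c|^p+|\pa_tc|^p\big)<\infty.
\end{equation}
\item[(ii)] There is $T_*<\infty$ such that $n,c,u\in C^{2,1}(\overline\Om\times[T_*,\infty))$, and \eqref{eq.n}--\eqref{eq.u} and \eqref{bc} hold classically for $t\geq T_*$, with a suitable pressure.
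\item[(iii)] $(n,c,u)(t)\to(M/|\Om|,0,0)$ in $C^2(\overline\Om)$ as $t\to\infty$. The convergence is exponential if $f'(0)>0$.
\end{itemize}
The exponent $p$, the bound in \eqref{main.est} and the time $T_*$ depend on $n_0$ only through $M$.
\end{thm}

\begin{rem}
The proof shows that every limit of the regularized problems \eqref{reg} below has the properties {\rm(i)--(iii)}. This is the type of regularization used in \cite{W15}. We do not prove that the solution is bounded or unique on $(0,T_*)$, and these questions remain open for $d\geq3$.
\end{rem}

For $z=(x,\tau)\in\overline\Om\times(0,\infty)$ we set
\[
B_r=\{y\in\Om:|y-x|<r\},\qquad Q_r=Q_r(z)=B_r\times(\tau-r^2,\tau],\qquad
\|g\|_{p,r}=\Big(r^{-d-2}\iint_{Q_r}|g|^p\Big)^{\frac1p}.
\]
Since $\pa\Om$ is smooth, there is $r_0\in(0,1]$ such that each $B_r$ with $r\leq r_0$ is star-shaped with respect to a ball of radius $r/8$. Hence its volume is comparable to $r^d$, and the Poincar\'e inequality holds on it with constant $Cr$. We call $Q_r(z)$ \emph{admissible} if $r\leq r_0$ and $r^2<\tau$. We also fix the exponents
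\[
\sigma=1+\frac2d,\qquad q=\frac d2+\frac54,\qquad q'=\frac q{q-1},
\]
and note that $q>2$ and $q'<\sigma$, and that $q<3$ in case (II).

After multiplying $c$ by a constant and changing $S$ and $f$ accordingly, we may assume that $c_0\leq1$. We put $K=\max\{1,S_0(1)\}$. The letter $C$ stands for constants that may depend on $\Om$, $D$, $K$, $f$, $\Phi$, $M$, $c_0$ and $u_0$. They never depend on the regularization parameter, on time, or on the cylinder under consideration.

\section{Proof of Theorem \ref{thm}}\label{sec.proof}

We begin by regularizing the problem. For $\eps\in(0,1)$ choose $\rho_\eps\in C_c^\infty(\Om)$ and $\chi_\eps\in C_c^\infty([0,\infty))$ with values in $[0,1]$, both equal to $1$ on any given compact set once $\eps$ is small. Set $S_\eps=\rho_\eps(x)\chi_\eps(n)S$. Choose also nonnegative $n_{0\eps}\in C(\overline\Om)$ of mass $M$ with $n_{0\eps}\to n_0$ in $L^1(\Om)$. We consider
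\begin{equation}\label{reg}
\begin{aligned}
\pa_tn+u\cdot\nabla n&=\nabla\cdot(\nabla n-nb),&\qquad b&:=S_\eps(x,n,c)\nabla c,\\
\pa_tc+u\cdot\nabla c&=D\Delta c-\mu,&\mu&:=nf(c),
\end{aligned}
\end{equation}
together with \eqref{eq.u} in case (II), the boundary conditions $\pa_\nu n=\pa_\nu c=0$ and $u=0$, and the data $(n_{0\eps},c_0,u_0)$.

\begin{prop}\label{prop.ex}
The regularized problem has a global solution, classical for $t>0$, with $n\geq0$, $0\leq c\leq1$ and
\begin{equation}\label{basic}
\int_\Om n(t)\,dx=M,\qquad|b|\leq K|\nabla c|,\qquad\int_0^\infty\!\!\int_\Om\big(\mu+|\nabla c|^2\big)\leq C.
\end{equation}
Moreover, for all $t>0$ and all admissible cylinders $Q_r$,
\begin{equation}\label{wind}
\|u(t)\|_{L^q(\Om)}\leq C,\qquad\|u\|_{q,r}\leq\frac Cr.
\end{equation}
\end{prop}

\begin{proof}
Local existence follows from the usual contraction argument, see \cite{W12,W15}, and the pointwise bounds follow from the maximum principle. If $\lambda\geq\|n_{0\eps}\|_{L^\infty}$ lies above the support of $\chi_\eps$, testing with $(n-\lambda)^+$ gives $n\leq\lambda$. By linear theory $u$ and $\nabla c$ then stay bounded on finite time intervals, so the solution is global. Integrating both equations, and testing the second with $c$, gives \eqref{basic}.

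It remains to prove \eqref{wind} in case (II). The inequality $\|v\|_{L^\infty}\leq C\|v\|_{L^2}^{1/4}\|\A v\|_{L^2}^{3/4}$ shows that $e^{-s\A}\mathcal P$ maps $L^2$ to $L^\infty$ with norm at most $Cs^{-3/4}$. By duality and interpolation,
\[
\|e^{-s\A}\mathcal Pg\|_{L^p}\leq Cs^{-\frac32(1-\frac1p)}\|g\|_{L^1},\qquad2\leq p\leq\infty,\quad s>0.
\]
In the formula
\begin{equation}\label{duh}
u(t)=e^{-t\A}u_0+\int_0^te^{-s\A}\mathcal P\big(n(t-s)\nabla\Phi\big)\,ds
\end{equation}
the first term is uniformly bounded. For $r\leq1$, the part of the integral with $s\geq r^2$ is bounded in $L^\infty$ by $C/r$. Since $q<3$, the part with $s<r^2$ is bounded in $L^q$ by $Cr^{3/q-1}$. Thus $\|u(t)\|_{L^q(B_r)}\leq Cr^{3/q-1}$, and \eqref{wind} follows.
\end{proof}

All the estimates below are derived under the following standing assumption.

\begin{assumption}\label{ass}
The hypotheses of Theorem \ref{thm} hold, $c_0\leq1$, $\eps\in(0,1)$, and $(n,c,u)$ is the solution given by Proposition \ref{prop.ex}.
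\end{assumption}

We first improve the integrability of the consumption rate $\mu$. We use two exponential weights of opposite signs, both built from one solution of the adjoint heat equation. The second weighted estimate is in the spirit of Khas'minskii's lemma \cite{Kh}.

\begin{prop}\label{prop.mu}
Under Assumption \ref{ass} there is $\alpha\in(0,1)$, depending only on $d$, $D$ and $K$, such that for all $t_0\geq0$
\[
\int_{t_0}^{t_0+1}\!\!\int_\Om\big(\mu+|\nabla c|^2+|\nabla^2c|+|\pa_tc|\big)^{1+\alpha}\leq C.
\]
\end{prop}

\begin{proof}
It suffices to consider $t_0>0$. Double integrals in this proof are taken over $\Om\times(t_0,t_0+1)$. Let $U\geq0$ solve
\[
-\pa_tU-u\cdot\nabla U-\Delta U=|\nabla c|^2,\qquad\pa_\nu U=0,\qquad U(t_0+1)=0.
\]
A direct computation shows that $y=ne^{-K^2U}$ satisfies
\begin{equation}\label{eq.y}
\pa_ty+u\cdot\nabla y=\nabla\cdot(\nabla y-yB)+yG,
\end{equation}
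with zero flux through $\pa\Om$, where
\[
B=b-2K^2\nabla U,\qquad G=K^2|\nabla c|^2+K^4|\nabla U|^2-K^2b\cdot\nabla U.
\]
Since $|b|\leq K|\nabla c|$, we have $G\geq\frac12(K^2|\nabla c|^2+K^4|\nabla U|^2)\geq\frac1{16}|B|^2$. Integrating \eqref{eq.y} and using $0\leq y\leq n$, we find
\[
\frac1{16}\iint y|B|^2\leq\iint yG\leq M.
\]
As in the theory of Boccardo and Gallou\"et \cite{BG}, we test \eqref{eq.y} with $1-(1+y)^{-1/d}\in[0,1]$. By Young's inequality,
\[
\frac1{2d}\iint(1+y)^{-1-\frac1d}|\nabla y|^2\leq\int_\Om y(t_0)+\iint yG+\frac1{2d}\iint y|B|^2\leq C.
\]
So $(1+y)^{(d-1)/(2d)}$ is bounded in $L^2(t_0,t_0+1;H^1(\Om))$, and the H\"older and Sobolev inequalities give
\begin{equation}\label{est.y}
\iint y^{1+\frac1d}\leq C\int_{t_0}^{t_0+1}\big\|(1+y)^{\frac{d-1}{2d}}\big\|_{H^1}^2\|1+y\|_{L^1}^{\frac2d}\,dt\leq C.
\end{equation}

For the second weight, put
\[
v_*=2+\frac{2(1-D)^2}D,\qquad\kappa=\frac D{2v_*},\qquad v=v_*-c-\frac{c^2}2.
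\]
Then $2(1-D)^2/D<v\leq v_*$ and $|\nabla v|\leq2|\nabla c|$, and
\[
\pa_tv+u\cdot\nabla v-D\Delta v=(1+c)\mu+D|\nabla c|^2.
\]
Integration by parts and Young's inequality yield
\begin{align*}
\frac d{dt}\int_\Om ve^{\kappa U}
&=\int_\Om e^{\kappa U}\Big[(1+c)\mu+(D-\kappa v)|\nabla c|^2+\kappa^2v|\nabla U|^2+(1-D)\kappa\nabla v\cdot\nabla U\Big]\\
&\geq\int_\Om e^{\kappa U}\Big[\mu+\Big(D-\kappa v-\frac{(1-D)^2}v\Big)|\nabla c|^2\Big]\geq\int_\Om\mu e^{\kappa U}.
\end{align*}
Since $U(t_0+1)=0$, it follows that
\begin{equation}\label{est.exp}
\iint\mu e^{\kappa U}\leq v_*|\Om|.
\end{equation}

Define $\theta\in(0,1)$ by $(1-\theta)\kappa=\theta K^2(1+\frac1d)$. Then the two weights cancel in the product
\[
\mu^{1+\frac\theta d}=\big(\mu e^{\kappa U}\big)^{1-\theta}\big(f(c)\,y\big)^{\theta(1+\frac1d)},
\]
and \eqref{est.y}, \eqref{est.exp} and H\"older's inequality give $\iint\mu^{1+\theta/d}\leq C$.

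By \eqref{basic} and \eqref{wind}, $u\cdot\nabla c$ is bounded in $L^{2q/(q+2)}$ on unit time intervals. Let $p=1+\alpha=\min\{1+\frac\theta d,\frac{2q}{q+2}\}\in(1,2)$. Then $\pa_tc-D\Delta c$ is bounded in $L^p$ on such intervals. Maximal regularity for the Neumann problem \cite{LSU} bounds $\pa_tc$ and $\nabla^2c$ in $L^p$. Here we use $c_0\in W^{1,\infty}\subset W^{2-2/p,p}$ for $t_0\leq1$, and a cutoff in time together with $0\leq c\leq1$ for $t_0>1$. The Gagliardo--Nirenberg inequality $\|\nabla c\|_{L^{2p}}^2\leq C\|c\|_{W^{2,p}}\|c\|_{L^\infty}$ completes the proof.
\end{proof}

Proposition \ref{prop.mu} says nothing about $n$ where $c$ is close to zero, so we need local estimates there. Let $Q_R$ be admissible and $R/2\leq a<a'\leq R$. By a \emph{cutoff} between $Q_a$ and $Q_{a'}$ we mean a smooth function $\zeta$ on $\overline\Om\times[\tau-R^2,\tau]$ with values in $[0,1]$, equal to $1$ on $Q_a$ and to $0$ outside $\overline{Q_{a'}}$, such that $|\nabla\zeta|^2+|\pa_t\zeta|\leq C(a'-a)^{-2}$. No condition is imposed on $\pa\Om$. We write
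\[
\Theta_\zeta=R^{-2}\zeta^2+|\nabla\zeta|^2+|\pa_t\zeta|+|u||\nabla\zeta|,\qquad
\E(g)=\sup_{\tau-R^2<t\leq\tau}\int_{B_R}g^2+\iint_{Q_R}|\nabla g|^2.
\]
By \eqref{wind},
\begin{equation}\label{Theta}
\|\Theta_\zeta\|_{q,R}\leq C(a'-a)^{-2}.
\end{equation}
Part (ii) of the next lemma is a local, scale-invariant version of the iteration in \cite[Proposition 6]{HKLT}. For related estimates with divergence-free drifts see \cite{NU}.

\begin{lem}\label{lem.DG}
Let Assumption \ref{ass} hold, let $Q_R$ be admissible, and let $0\leq g\in C^{2,1}(\overline{Q_R})$.
\begin{itemize}
\item[(i)] If $\E(\zeta g)\leq C_1\iint\Theta_\zeta g^2$ for all cutoffs $\zeta$, then $\|g\|_{2\sigma,3R/4}\leq C\|g\|_{1,R}$.
\item[(ii)] Suppose that
\[
\pa_tg+u\cdot\nabla g\leq\nabla\cdot(D_*\nabla g-gB)\quad\text{in }Q_R,
\]
with zero flux through $\pa\Om$, where $D_*\in\{1,D\}$ and $|B|\leq C_1/R$. Then $\sup_{Q_{R/2}}g\leq C\|g\|_{1,R}$.
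\end{itemize}
Here $C$ also depends on $C_1$.
\end{lem}

\begin{proof}
In case (ii), testing with $\zeta^2(g-\lambda)^+$ and using Young's inequality gives
\[
\E\big(\zeta(g-\lambda)^+\big)\leq C\iint_{\{g>\lambda\}}\Theta_\zeta g^2\qquad\text{for all }\lambda\geq0.
\]
In case (i) this holds for $\lambda=0$ by hypothesis. The parabolic Sobolev inequality bounds the squared $L^{2\sigma}$ norm of $\zeta(g-\lambda)^+$ by a constant times the left-hand side. With \eqref{Theta} and H\"older's inequality we obtain
\begin{equation}\label{gain}
\|(g-\lambda)^+\|_{2\sigma,a}\leq\frac{CR}{a'-a}\big\|g\mathbf 1_{\{g>\lambda\}}\big\|_{2q',a'}.
\end{equation}
Take $\lambda=0$. Since $1<2q'<2\sigma$, interpolation and Young's inequality give, for some $m=m(d)$,
\[
\|g\|_{2\sigma,a}\leq\frac12\|g\|_{2\sigma,a'}+C\Big(\frac R{a'-a}\Big)^m\|g\|_{1,R}.
\]
The first term on the right is removed by the standard iteration over radii \cite[Lemma 6.1]{Gi}. This proves the estimate in (i) in both cases.

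For (ii), let $\Lambda>0$ and set
\[
\lambda_k=\Lambda(1-2^{-k}),\qquad a_k=\frac R2+\frac R{2^{k+2}},\qquad J_k=\|(g-\lambda_k)^+\|_{2\sigma,a_k},\qquad\vartheta=\frac\sigma{q'}-1>0.
\]
Where $g>\lambda_{k+1}$ we have $g-\lambda_k>2^{-k-1}\Lambda$, and hence $g\leq2^{k+2}(g-\lambda_k)$. Therefore
\[
g\mathbf 1_{\{g>\lambda_{k+1}\}}\leq2^{k+2}\Big(\frac{2^{k+1}}\Lambda\Big)^\vartheta\big((g-\lambda_k)^+\big)^{1+\vartheta},
\]
and \eqref{gain} gives $J_{k+1}\leq C\Lambda^{-\vartheta}2^{(2+\vartheta)k}J_k^{1+\vartheta}$. If $\Lambda$ exceeds a sufficiently large multiple of $J_0$, induction yields $J_k\leq2^{-k(2+\vartheta)/\vartheta}J_0\to0$. Thus $g\leq CJ_0\leq C\|g\|_{1,R}$ on $Q_{R/2}$.
\end{proof}

We next introduce the damped problem. It removes cells at a rate proportional to $|\nabla c|^2$, but only where the signal exceeds a fixed threshold $\delta$. For a constant $A\geq D$, to be chosen below, let $\delta=D/(2A)$. Take a smooth $\xi:[0,\infty)\to[0,1]$ with $\xi=1$ on $[0,\delta]$ and $\xi=0$ on $[2\delta,\infty)$, and define $V$ and $\varphi$ by
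\[
V=A(1-\xi(c))|\nabla c|^2,\qquad D\varphi''=A\xi,\quad\varphi(0)=1,\quad\varphi'(0)=0.
\]
Whatever the value of $A$, we have $0\leq\varphi'\leq1$ and $1\leq\varphi\leq2$ on $[0,1]$. For $s>0$ let $w=w^s$ be the classical solution of the linear problem
\begin{equation}\label{eq.w}
\pa_tw+u\cdot\nabla w=\nabla\cdot(\nabla w-wb)-Vw\quad\text{for }t>s,\qquad\pa_\nu w=0,\qquad w(s)=n(s).
\end{equation}
Since $V\geq0$, the comparison principle gives
\begin{equation}\label{mono}
0\leq w^s(t)\leq w^{s'}(t)\leq n(t)\qquad\text{for }0<s\leq s'\leq t.
\end{equation}

\begin{prop}\label{prop.w}
Under Assumption \ref{ass} one can fix $A=A(d,D,K)$ such that $w=w^s$ satisfies
\begin{equation}\label{w.en}
\frac d{dt}\int_\Om w^p\varphi(c)\zeta^2+\int_\Om\big(w^{p-2}|\nabla w|^2+w^p|\nabla c|^2\big)\zeta^2
\leq C\int_\Om w^p\big(|\nabla\zeta|^2+|\pa_t\zeta|+|u||\nabla\zeta|\big)
\end{equation}
for $p\in\{2,d+3\}$ and all smooth $\zeta$ with values in $[0,1]$. Consequently, if $Q_R(x,\tau)$ is admissible and $s\leq\tau-R^2$, then
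\begin{equation}\label{w.loc}
\|w\|_{2,R/2}+R\,\|w\nabla c\|_{2,R/2}\leq C\|w\|_{1,R}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{reg} and \eqref{eq.w},
\begin{align*}
\frac d{dt}\int_\Om w^p\varphi\zeta^2={}&\int_\Om w^p\varphi\,(\pa_t+u\cdot\nabla)\zeta^2-\int_\Om w^p\varphi'\mu\zeta^2\\
&-p\int_\Om\nabla(w^{p-1}\varphi\zeta^2)\cdot(\nabla w-wb)-D\int_\Om\nabla(w^p\varphi'\zeta^2)\cdot\nabla c-p\int_\Om Vw^p\varphi\zeta^2.
\end{align*}
The consumption term is nonpositive and can be dropped. Put
\[
X=w^{\frac p2-1}|\nabla w|\zeta,\qquad Y=w^{\frac p2}|\nabla c|\zeta,\qquad Z=w^{\frac p2}|\nabla\zeta|.
\]
Expanding the gradients, we see that the total integrand in the second line is at most
\[
-2X^2-\big(D\varphi''+A(1-\xi)\big)Y^2+C_0\big(XY+Y^2+XZ+YZ\big).
\]
Here $C_0=C_0(d,D,K)$ is independent of $A$, and $D\varphi''+A(1-\xi)=A$. With $A=(1+C_0)^2+D$, the expression is at most $-X^2-Y^2+CZ^2$. This proves \eqref{w.en}.

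For $p=2$ and a cutoff $\zeta$, integration in time gives
\[
\E(\zeta w)+\iint\zeta^2w^2|\nabla c|^2\leq C\iint\Theta_\zeta w^2.
\]
Lemma \ref{lem.DG}(i) yields $\|w\|_{2\sigma,3R/4}\leq C\|w\|_{1,R}$. If $\zeta$ is a cutoff between $Q_{R/2}$ and $Q_{3R/4}$, the right-hand side above is therefore at most $CR^d\|w\|_{1,R}^2$, by \eqref{Theta}. These two bounds give \eqref{w.loc}.
\end{proof}

From now on $A$ and $\delta$ are fixed. Our aim is to show that the damping removes little mass in a short time. We need the following growth lemma, whose proof combines Moser's logarithmic substitution \cite{Mo} with Lemma \ref{lem.DG}.

\begin{lem}\label{lem.osc}
Let Assumption \ref{ass} hold. For every $\omega>0$ there are an integer $k\geq2$ and $\kappa>0$, independent of $\eps$, with the following property. If $Q_R$ is admissible and
\[
\sup_{Q_R}c\geq\delta,\qquad\big|Q_{R/2}\cap\{c<\delta/2\}\big|\geq\omega R^{d+2},
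\]
then $\sup_{Q_{2^{-k}R}}c\leq\sup_{Q_R}c-\kappa$.
\end{lem}

\begin{proof}
Write $\Gamma=\sup_{Q_R}c$ and $E=Q_{R/2}\cap\{c<\delta/2\}$. For $\ell\geq1$ define on $Q_R$
\[
g=\frac1\ell\ln\frac2{\Gamma-c+e^{-\ell}}.
\]
Then $0\leq g\leq2$, and $g\leq\ell^{-1}\ln(4/\delta)$ on $E$. Since $\mu\geq0$,
\begin{equation}\label{eq.g}
\pa_tg+u\cdot\nabla g-D\Delta g\leq-D\ell|\nabla g|^2,\qquad\pa_\nu g=0\quad\text{on }\pa\Om.
\end{equation}
Test \eqref{eq.g} with $\zeta^2$, where $\zeta$ is a cutoff between $Q_{3R/4}$ and $Q_R$. Young's inequality and \eqref{Theta} give
\[
\iint_{Q_{3R/4}}|\nabla g|^2\leq\frac C\ell\iint\Theta_\zeta\leq\frac{CR^d}\ell.
\]

Choose a smooth $\psi\geq0$ on $\overline\Om$ that vanishes outside $\overline{B_{3R/4}}$, with $\int_\Om\psi=1$ and $\psi+R|\nabla\psi|\leq CR^{-d}$. Set $H(t)=\int_\Om g\psi$. The Poincar\'e inequality gives
\begin{equation}\label{g.H}
\|g-H\|_{2,3R/4}\leq C\ell^{-\frac12}.
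\end{equation}
By \eqref{eq.g} and \eqref{wind}, for $\tau-R^2/4\leq t_1\leq t_2\leq\tau$,
\begin{equation}\label{H.mono}
H(t_2)-H(t_1)\leq CR^{-d}\iint_{Q_{3R/4}}\big(|u|+R^{-1}\big)|\nabla g|\leq C\ell^{-\frac12}.
\end{equation}

Fix $k=k(\omega)\geq2$ so large that, with $R'=2^{1-k}R$, the set $E'=E\cap\{t\leq\tau-R'^2\}$ has measure at least $\omega R^{d+2}/2$. Averaging $H\leq g+|g-H|$ over $E'$, we find a time $t_1\in[\tau-R^2/4,\tau-R'^2]$ with $H(t_1)\leq C_\omega\ell^{-1/2}$. By \eqref{H.mono} a bound of the same form holds on all of $[t_1,\tau]$, and then \eqref{g.H} gives $\|g\|_{1,R'}\leq C_\omega\ell^{-1/2}$.

Lemma \ref{lem.DG}(ii) with $B=0$ now shows that $g\leq\frac12$ on $Q_{R'/2}$, if $\ell=\ell(\omega)$ is large. On this cylinder we thus have $\Gamma-c\geq2e^{-\ell/2}-e^{-\ell}\geq e^{-\ell/2}=:\kappa$.
\end{proof}

The next proposition shows that a heavy cluster of cells exhausts the signal, and thereby switches off the damping.

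\begin{prop}\label{prop.depl}
Let Assumption \ref{ass} hold and let $\eta\in(0,1)$. There are $N\geq1$ and $r_1\in(0,r_0]$, independent of $\eps$, with the following property. Let $Q_r(x,\tau)$ be admissible with $r\leq r_1$, and put $\rho=r^{1+\eta}$ and $w=w^{\tau-r^2}$. Then $2\rho\leq r$, and
\[
\iint_{Q_{2\rho}}w\geq Nr^d\qquad\text{implies}\qquad c\leq\delta\quad\text{on }Q_\rho.
\]
\end{prop}

\begin{proof}
Let $R\leq r$, and test the equation for $c$ with $\zeta^2c$, where $\zeta$ is a cutoff between $Q_{R/2}$ and $Q_R$. This gives $\iint_{Q_{R/2}}c\mu\leq CR^d$. Since $f$ has a positive minimum on $[\delta/2,1]$, we can fix $N\geq1$ such that
\begin{equation}\label{live}
\iint_{Q_{R/2}\cap\{c\geq\delta/2\}}n\leq\frac N2R^d.
\end{equation}

Set $R_j=2^{-j}r$, and let $J$ be the largest integer with $R_J\geq2\rho$. Then $J\to\infty$ as $r\to0$. For small $r$ we have $J\geq2$ and $r^{-\eta}<2^{J+2}\leq4^J$. Assume that $\iint_{Q_{2\rho}}w\geq Nr^d$. The numbers $I_j=\iint_{Q_{R_j}}w$ are nonincreasing in $j$, with $I_0\leq Mr^2$ and $I_J\geq Nr^d$. Hence, for small $r$,
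\[
\frac{I_0}{I_J}\leq r^{-d}\leq4^{dJ/\eta}.
\]
It follows that at least $J/2$ of the indices $j\in\{0,\dots,J-1\}$ satisfy
\begin{equation}\label{doubling}
I_j\leq LI_{j+1},\qquad L:=4^{2d/\eta}.
\end{equation}

For such an index let $R=R_j$ and $E=Q_{R/2}\cap\{c<\delta/2\}$. We have $I_{j+1}\geq NR^d$ and $w\leq n$. Thus \eqref{live}, \eqref{w.loc} and \eqref{doubling} imply
\[
\frac12I_{j+1}\leq\iint_Ew\leq|E|^{\frac12}\|w\|_{L^2(Q_{R/2})}\leq C|E|^{\frac12}R^{-\frac{d+2}2}LI_{j+1}.
\]
So $|E|\geq\omega R^{d+2}$, where $\omega>0$ depends on $\eta$ but not on $r$. Let $k$ and $\kappa$ be the corresponding constants of Lemma \ref{lem.osc}.

Suppose that $\sup_{Q_\rho}c>\delta$. Then Lemma \ref{lem.osc} applies at each index satisfying \eqref{doubling}, and gives
\[
\sup_{Q_{R_{j+k}}}c\leq\sup_{Q_{R_j}}c-\kappa.
\]
We can select at least $J/(2k)$ such indices at mutual distance at least $k$. Adding the corresponding inequalities and using $0\leq c\leq1$, we obtain $\kappa J\leq2k$. This is impossible if $r_1$ is small enough.
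\end{proof}

For $t>a>0$ define
\[
n_a(x,t)=w^{t-a}(x,t).
\]
This is the part of the density that has survived the damping during the last $a$ units of time. We now show that the rate at which it is damped is integrable at $a=0$.

\begin{prop}\label{prop.loss}
Let Assumption \ref{ass} hold and set $\beta=\alpha/12$. There is $a_0\in(0,r_0^2]$, independent of $\eps$, such that for $0<a\leq a_0$ and every interval $I\subset(a,\infty)$ of length at most $1$,
\[
\int_I\int_\Om Vn_a\leq Ca^{\beta-1},\qquad\int_I\int_\Om n_a^2\leq Ca^{-d}.
\]
\end{prop}

\begin{proof}
Apply Proposition \ref{prop.depl} with $\eta=\alpha/(8d)$, and set $a_0=r_1^2$, $r=\sqrt a$ and $\rho=r^{1+\eta}$. Cover $\Om\times I$ by cylinders $Q_\rho(z_i)$ with centers $z_i=(x_i,\tau_i)\in\overline\Om\times\overline I$, $\tau_i>a$, such that the cylinders $Q_{2\rho}(z_i)$ have bounded overlap. Let $w_i=w^{\tau_i-a}$. By \eqref{mono}, $n_a\leq w_i$ on $Q_\rho(z_i)\cap(\Om\times I)$. Put
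\[
e_i=\rho^{-d}\iint_{Q_\rho(z_i)}|\nabla c|^2,\qquad m_i=\rho^{-d}\iint_{Q_{2\rho}(z_i)}w_i.
\]
Mass conservation, H\"older's inequality and Proposition \ref{prop.mu} give
\begin{equation}\label{sums}
\sum_i\rho^dm_i\leq C,\qquad\sum_i\rho^de_i^{1+\alpha}\leq C\rho^{2\alpha}\sum_i\iint_{Q_\rho(z_i)}|\nabla c|^{2+2\alpha}\leq C\rho^{2\alpha}.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{w.loc} with $R=2\rho$,
\[
\iint_{Q_\rho(z_i)}Vw_i\leq A\|\nabla c\|_{L^2(Q_\rho(z_i))}\|w_i\nabla c\|_{L^2(Q_\rho(z_i))}\leq C\rho^{d-2}e_i^{\frac12}m_i.
\]

If $m_i\geq Nr^{-d\eta}$, then $V=0$ on $Q_\rho(z_i)$ by Proposition \ref{prop.depl}. Let $\sum'$ denote the sum over the remaining indices, and put $p=2+2\alpha<4$ and $p'=p/(p-1)$. From H\"older's inequality and \eqref{sums} we get
\begin{align*}
\int_I\int_\Om Vn_a&\leq C\rho^{-2}\Big({\sum_i}'\rho^de_i^{1+\alpha}\Big)^{\frac1p}\Big({\sum_i}'\rho^dm_i^{p'}\Big)^{\frac1{p'}}\\
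&\leq C\rho^{-2}\big(\rho^{2\alpha}r^{-d\eta}\big)^{\frac1p}\leq Cr^{-2-2\eta+\frac\alpha4}\leq Cr^{-2+\frac\alpha6}.
\end{align*}
This is the first estimate.

For the second, we cover $\Om\times I$ in the same way by cylinders $Q_{r/2}(z_i)$. On each of them $n_a\leq w_i$, and \eqref{w.loc} gives $\|w_i\|_{2,r/2}\leq C\|w_i\|_{1,r}\leq CMr^{-d}$. Summation yields $\int_I\int_\Om n_a^2\leq Cr^{-2d}$.
\end{proof}

We can now prove the central a priori estimate.

\begin{prop}\label{prop.Lp}
Let Assumption \ref{ass} hold and set $\gamma=\beta/(2d)$. Then
\[
\int_{t_0}^{t_0+1}\!\!\int_\Om n^{1+\gamma}\leq C\qquad\text{for all }t_0\geq0.
\]
\end{prop}

\begin{proof}
Let $0<h\leq a_0$ and $I=(t_0,t_0+1)\cap(h,\infty)$. For $t\in I$, integrating \eqref{eq.w} with $s=t-h$ gives
\[
\int_\Om(n-n_h)(t)\,dx=\int_0^h\int_\Om(Vn_a)(t-h+a)\,dx\,da.
\]
The interval $I-h+a$ lies in $(a,\infty)$, so Proposition \ref{prop.loss} yields
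\[
\int_I\int_\Om(n-n_h)\leq C\int_0^ha^{\beta-1}\,da\leq Ch^\beta.
\]
For $\lambda>0$ we have $(n-\lambda)^+\leq(n-n_h)+n_h^2/\lambda$. The times $t\leq h$ contribute at most $Mh$, and therefore
\[
\int_{t_0}^{t_0+1}\!\!\int_\Om(n-\lambda)^+\leq Ch^\beta+C\lambda^{-1}h^{-d}.
\]
For large $\lambda$ we choose $h=\lambda^{-1/(d+\beta)}$ and obtain the bound $C\lambda^{-\beta/(d+\beta)}$. For all other $\lambda$ we use the bound $M$. Since $\gamma<\beta/(d+\beta)$, the claim follows from
\[
n^{1+\gamma}=\gamma(1+\gamma)\int_0^\infty\lambda^{\gamma-1}(n-\lambda)^+\,d\lambda.\qedhere
\]
\end{proof}

Since the cells cannot concentrate on small sets, they eventually exhaust the signal everywhere.

\begin{prop}\label{prop.ev}
Let Assumption \ref{ass} hold. Then $\|c(t)\|_{L^\infty}\to0$ as $t\to\infty$, uniformly in $\eps$. Moreover, there is $T_0$, independent of $\eps$, such that
\[
\|n(t)\|_{L^\infty}+\|\nabla c(t)\|_{L^\infty}+\|u(t)\|_{L^\infty}\leq C\qquad\text{for }t\geq T_0.
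\]
\end{prop}

\begin{proof}
The spatial mean $\bar c(t)$ of $c$ is nonincreasing. Let $\lambda\in(0,\frac12)$, and suppose that $\bar c(m)\geq2\lambda$ for an integer $m\geq1$. By \eqref{basic} there is a unit interval $I\subset(0,m)$ with $\int_I\int_\Om(\mu+|\nabla c|^2)\leq C/m$. The Poincar\'e and Chebyshev inequalities show that $\{c<\lambda\}\cap(\Om\times I)$ has measure at most $C/(\lambda^2m)$. Using Proposition \ref{prop.Lp} on this set and the bound for $\mu$ on its complement, we obtain
\[
M=\int_I\int_\Om n\leq C(\lambda^2m)^{-\frac\gamma{1+\gamma}}+\frac C{m\min_{[\lambda,1]}f}.
\]
This bounds $m$ in terms of $\lambda$, so $\bar c(t)\to0$ uniformly in $\eps$. Lemma \ref{lem.DG}(ii) with $g=c$, $B=0$ and $R=r_0$ gives $\|c(t)\|_{L^\infty}\leq C\bar c(t-1)$ for $t>1$. This proves the first assertion.

Choose $T_1>1$, independent of $\eps$, with $c\leq\delta$ for $t\geq T_1$. For these times $V=0$ and $w^{T_1}=n$. Apply \eqref{w.en} with $\zeta=1$ and $p=d+3$. By the Gagliardo--Nirenberg inequality and mass conservation, $F(t)=\int_\Om n^p\varphi(c)$ satisfies
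\[
F'+\frac1CF^{1+\frac2{d(p-1)}}\leq C.
\]
The absorption is superlinear, so $\|n(t)\|_{L^p}\leq C$ for $t\geq T_1+1$, whatever the value of $F(T_1)$.

In case (II), formula \eqref{duh} now gives, for $t\geq T_1+2$,
\[
\|u(t)\|_{L^\infty}\leq C+C\int_0^1s^{-\frac34}\|n(t-s)\|_{L^2}\,ds+CM\int_1^\infty s^{-\frac32}\,ds\leq C.
\]
The equation for $c$ thus has a bounded drift and a source bounded in $L^p$, with $p>d+2$. Parabolic $L^p$ estimates and embedding \cite{LSU} bound $\nabla c$, and hence $b$, uniformly for $t\geq T_1+3$. Finally, Lemma \ref{lem.DG}(ii) with $g=n$, $B=b$ and $R=r_0$ bounds $n$ for $t\geq T_0:=T_1+4$.
\end{proof}

It remains to remove the regularization.

\begin{proof}[Proof of Theorem \ref{thm}]
We now write $(n_\eps,c_\eps,u_\eps)$ for the solution of Proposition \ref{prop.ex}, and put $l_\eps=\ln(1+n_\eps)$. Testing the first equation in \eqref{reg} with $\psi/(1+n_\eps)$ gives
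\begin{equation}\label{eq.l}
\int_\Om(\pa_tl_\eps+u_\eps\cdot\nabla l_\eps)\psi=\int_\Om\Big(\nabla l_\eps-\frac{n_\eps}{1+n_\eps}b_\eps\Big)\cdot(\psi\nabla l_\eps-\nabla\psi).
\end{equation}
The choice $\psi=1$ and \eqref{basic} yield $\int_0^\infty\int_\Om|\nabla l_\eps|^2\leq C$. Then \eqref{eq.l} and \eqref{wind} bound $\pa_tl_\eps$ in $L^1(0,T;(H^{d+1}(\Om))')$ for every $T>0$.

We apply the Aubin--Lions--Simon lemma \cite{Si} to $l_\eps$ and, using Proposition \ref{prop.mu}, to $c_\eps$. Along a subsequence,
\[
(n_\eps,c_\eps,\nabla c_\eps)\to(n,c,\nabla c)\quad\text{a.e.\ in }\Om\times(0,\infty),
\]
while $l_\eps\to l$ strongly and $\nabla l_\eps\to\nabla l$ weakly in $L^2(\Om\times(0,T))$ for every $T$. Fix $p\in(1,1+\gamma)$, and note that $\gamma<\alpha$. By Propositions \ref{prop.mu} and \ref{prop.Lp} and Vitali's theorem,
\[
n_\eps\to n\quad\text{in }L^p(\Om\times(0,T)),\qquad\nabla c_\eps\to\nabla c\quad\text{in }L^2(\Om\times(0,T)).
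\]
The first convergence gives $\int_\Om n(t)\,dx=M$ for a.e.\ $t$, and \eqref{main.est} follows by lower semicontinuity.

In case (II), maximal $L^p$ regularity for the Stokes system \cite{GS} shows that $u_\eps$ converges in $L^p(0,T;W^{2,p}(\Om))$ to the solution $u$ of \eqref{eq.u}. By \eqref{wind} it also converges in $L^2(\Om\times(0,T))$. We can therefore pass to the limit in the weak form of the equation for $c$. Moreover,
\[
\frac{n_\eps}{1+n_\eps}b_\eps\to\frac n{1+n}S(x,n,c)\nabla c\quad\text{strongly in }L^2(\Om\times(0,T)).
\]
Integrating \eqref{eq.l} in time and using the weak lower semicontinuity of $\iint\psi|\nabla l_\eps|^2$, we obtain \eqref{super}. Thus $(n,c,u)$ is a generalized solution satisfying (i).

For $t>T_0$, Proposition \ref{prop.ev} shows that $n$, $\nabla c$ and $u$ are bounded and that $\nabla n_\eps=(1+n_\eps)\nabla l_\eps$ is bounded in $L^2$. Hence $n$ is a bounded weak solution, in the energy class, of
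\begin{equation}\label{eq.lim}
\pa_tn=\nabla\cdot(\nabla n-\mathbf F),\qquad(\nabla n-\mathbf F)\cdot\nu=0,\qquad\mathbf F=nS(x,n,c)\nabla c+nu\in L^\infty.
\end{equation}
The remaining bootstrap is standard, compare \cite{CL,W21}. Each estimate holds up to the boundary and uniformly on unit time intervals at a fixed positive distance from $T_0$, and the exponent $\theta\in(0,1)$ may decrease from step to step.

The H\"older estimate for \eqref{eq.lim} gives $n\in C^{\theta,\theta/2}$, see \cite{LSU}. Schauder estimates for the Stokes system \cite{So}, and then for \eqref{eq.c}, give $u,c\in C^{2+\theta,1+\theta/2}$. So $\mathbf F\in C^{\theta,\theta/2}$, and the gradient estimate for the conormal problem \cite{Li} gives $n\in C^{1+\theta,(1+\theta)/2}$. By \eqref{ass.S}, $\mathbf F$ belongs to the same class. Schauder estimates for the Neumann problem \eqref{eq.lim} finally give $n\in C^{2+\theta,1+\theta/2}$. This proves (ii) with $T_*=T_0+1$, together with
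\begin{equation}\label{schauder}
\sup_{t\geq T_*}\|(n,c,u)(t)\|_{C^{2+\theta}(\overline\Om)}<\infty.
\end{equation}

By Proposition \ref{prop.ev}, $c(t)\to0$ uniformly, and interpolation with \eqref{schauder} gives convergence in $C^2(\overline\Om)$. Let $\bar n=M/|\Om|$. For $t\geq T_*$ we test \eqref{eq.n} with $n-\bar n$ and \eqref{eq.u} with $u$. Since $\int_\Om u\cdot\nabla\Phi=0$, this yields
\[
\frac d{dt}\|n-\bar n\|_{L^2}^2+\|\nabla n\|_{L^2}^2\leq C\|\nabla c\|_{L^2}^2,\qquad
\frac d{dt}\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2\leq C\|n-\bar n\|_{L^2}^2.
\]
The Poincar\'e and Gr\"onwall inequalities show that $n\to\bar n$ and $u\to0$ in $L^2(\Om)$, and by \eqref{schauder} also in $C^2(\overline\Om)$.

If $f'(0)>0$, then $nf(c)\geq\frac14\bar nf'(0)c$ for large $t$, and $\|c(t)\|_{L^\infty}$ decays exponentially by comparison. Repeating the preceding paragraph gives exponential convergence of all three components. This proves (iii).
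\end{proof}

\end{document}
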